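\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\title{Convex Drawings of the Complete Graph\\ are Almost Pseudolinear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing of $K_n$ in the sphere is convex when each of its $K_5$'s is homeomorphic to a straight-line drawing. We show that this local condition has strong global consequences. The vertices of every convex drawing of $K_n$ can be partitioned into $O(\log n)$ sets, each inducing a pseudolinear drawing. Some convex drawings need $\Omega(\log n/\log\log n)$ sets.

As a consequence, the Erd\H os--Szekeres number of convex drawings is $2^{k+o(k)}$, the same as for points in the plane. The previous upper bound was $2^{O(k^2\log k)}$.

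We also prove that every convex drawing of $K_n$ has at least $n^2-O(n\log n)$ empty triangles and at least $\frac12n^2-O(n\log n)$ empty convex quadrilaterals. These are the bounds of B\'ar\'any and F\"uredi for point sets. For convex drawings the known leading coefficients were $\frac13$ and $\frac14$. Our results answer questions of Arroyo, McQuillan, Richter, and Salazar.
\end{abstract}

\section{Introduction}

Our subject is a class of drawings introduced by Arroyo, McQuillan, Richter, and Salazar \cite{amrs}. All drawings are in the sphere and are good: two edges have at most one common point, which is either a common end or a crossing. We identify vertices and edges with their images, and $D[U]$ is the subdrawing of $D$ induced by the vertex set $U$. A 3-cycle, or \emph{triangle}, bounds two closed discs, called its \emph{sides}.

\begin{definition}
Let $D$ be a drawing of $K_n$. A side of a triangle is \emph{convex} if it contains every edge whose two ends it contains.
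\begin{enumerate}
\item $D$ is \emph{convex} if each triangle has a convex side.
\item $D$ is \emph{h-convex} if convex sides $\Delta_T$ can be chosen so that, whenever a triangle $T'$ lies in $\Delta_T$, the side of $T'$ contained in $\Delta_T$ is convex.
\item $D$ is \emph{f-convex} if, for some face $\Gamma$, all the sides that avoid $\Gamma$ are convex.
\end{enumerate}
\end{definition}

Each of these conditions is stronger than the one before it. The f-convex drawings are precisely the pseudolinear ones \cite{ahpsv,levi}, and the h-convex drawings are precisely the pseudospherical ones \cite{ars}. Convex drawings are characterized locally, by the requirement that every $K_5$ be rectilinear \cite{amrs}.

The hierarchy grew out of work on the Harary--Hill Conjecture, which has since been proved \cite{balko,openai}. The other aim of \cite{amrs} was to learn how much of the geometry of point sets survives when straightness is assumed only five vertices at a time. Two test cases were put forward: convex polygons and empty triangles. We show that in both cases convex drawings satisfy the classical bounds for point sets, up to lower-order terms.

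Our first result concerns structure. An h-convex drawing splits into two pseudolinear parts, just as a sphere splits into two hemispheres \cite{ars}. Theorem~\ref{th:partition} shows that \emph{every convex drawing of $K_n$ splits into at most $6\lceil\log_2n\rceil+1$ pseudolinear parts}. This is nearly best possible. By Theorem~\ref{th:example}, there are convex drawings in which every h-convex subdrawing has only $O(n\log\log n/\log n)$ vertices.

A drawing of $K_k$ is \emph{natural} if some $k$-cycle bounds a face; this is the analogue of $k$ points in convex position. Let $N(k)$ be the least $n$ for which every convex drawing of $K_n$ contains a natural $K_k$. For point sets the corresponding number is $2^{k+o(k)}$, with the lower bound due to Erd\H os and Szekeres \cite{es} and the upper bound to Suk \cite{suk}. Holmsen et al.\ \cite{hmpt} sharpened the upper bound and extended it to the pseudolinear case. Questions 6.3 and 6.4 of \cite{amrs} ask whether convex drawings admit a better bound than the one given by the Ramsey theorem of Pach, Solymosi, and T\'oth \cite{pst}, and whether h-convexity or f-convexity changes the answer. The best published estimate, $N(k)\le 2^{O(k^2\log k)}$, comes from the work of Suk and Zeng \cite{sz}; see also \cite{holes}. Theorem~\ref{th:es} gives
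\[
2^{k-2}+1\le N(k)\le 2^{k+O(\sqrt{k\log k})}.
\]
Thus the exponent is asymptotically the same at every level of convexity.

A triangle is \emph{empty} if one of its sides has no vertex in its interior. B\'ar\'any and F\"uredi \cite{bf} proved that $n$ points in general position span at least $n^2-O(n\log n)$ empty triangles and at least $\frac12n^2-O(n\log n)$ empty convex quadrilaterals. Later published improvements affect only the lower-order terms \cite{superlinear}, and there are sets with fewer than $1.62n^2$ empty triangles \cite{bv}. For empty triangles in drawings, the leading coefficient was known to be at least $1$ in the f-convex case and $\frac13$ in the convex case \cite{levi}. The value $\frac34$ is reported for the h-convex case in \cite{amrs}, where improvements of $\frac13$ and $\frac34$ are requested. For empty quadrilaterals in convex drawings, Bergold et al.\ \cite{holes} obtained $\frac14$. Theorem~\ref{th:empty} proves \emph{both bounds of B\'ar\'any and F\"uredi for all convex drawings}. Some hypothesis is needed, since Harborth's twisted drawing has only $2n-4$ empty triangles \cite{harborth}.

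All our arguments look at the drawing from one vertex. Classifying triples by how they cross the edges at this vertex is the method of \cite{pst,sz}. Section~\ref{sec:root} records what convexity says about this classification. Section~\ref{sec:parts} contains the partition theorem and the Erd\H os--Szekeres bound, and Section~\ref{sec:example} shows that the partition theorem is nearly sharp. Section~\ref{sec:empty} counts empty triangles and quadrilaterals. It does not use the partition, because a triangle that is empty in one part may contain vertices of another.

The table summarizes the situation. Entries marked $*$ are proved here.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
level & pseudolinear parts & forces a natural $K_k$ & empty triangles\\
\hline
general & $\lceil n/4\rceil$ & never, for $k\ge5$ & $\ge n$ \cite{someEmpties}\\
\hline
convex & $O(\log n)$ $*$ & $2^{k+o(k)}$ $*$ & $\ge n^2-o(n^2)$ $*$\\
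\hline
h-convex & $2$ & $2^{k+o(k)}$ & $\ge n^2-o(n^2)$ $*$\\
\hline
f-convex & $1$ & $2^{k+o(k)}$ & $\ge n^2-o(n^2)$\\
\hline
\end{tabular}
\end{center}

\section{The view from one vertex}\label{sec:root}

In this section we collect the facts used in all the later proofs. A drawing of $K_4$ has at most one crossing. If it has one, it is a \emph{crossing $K_4$}, and the two edges that cross are its \emph{diagonals}. The other four edges form a cycle that bounds a face. The other side of this cycle is the \emph{inside} of the $K_4$, and the diagonals cut it into four \emph{quadrants}.

We need the following three results, numbered as in the arXiv version of \cite{amrs}.

\begin{lemma}[{\cite[Lemma 2.8, Corollary 2.7, Lemma 3.3]{amrs}}]\label{lm:known}
\leavevmode
\begin{enumerate}
\item A drawing of $K_n$ is convex if and only if each of its $K_5$'s is homeomorphic to a rectilinear drawing.
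\item In a convex drawing, a side of a triangle $T$ fails to be convex if and only if its interior contains a vertex $w$ for which $T+w$ is a crossing $K_4$.
\item In a convex drawing, if a vertex $u$ is inside a crossing $K_4$, then so are the four edges joining $u$ to that $K_4$.
\end{enumerate}
\end{lemma}

In particular, in a convex drawing, each triangle of a crossing $K_4$ has exactly one convex side. It is the side that lies inside the $K_4$, or equivalently the side that misses the fourth vertex.

For the rest of this section, $D$ is a convex drawing and $v$ is a fixed vertex, the \emph{root}. The rotation at $v$ arranges the other vertices on a circle.

\begin{definition}
Let $a,b,c$ be distinct vertices other than $v$. We say that $b$ is \emph{behind} $ac$ if $vb$ crosses $ac$. In this case, the \emph{span} of the triple is the arc of the circle that has ends $a$ and $c$ and contains $b$. An edge not incident with $v$ is \emph{blocked} if some vertex is behind it, and \emph{clear} otherwise.
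\end{definition}

Cutting the sphere along the edges at $v$ produces a disc. Each vertex other than $v$ occurs once on its boundary, in the order of the rotation, and the clear edges are chords of the disc. This gives the following.

\begin{observation}\label{obs:disc}
\leavevmode
\begin{enumerate}
\item Two clear edges whose ends alternate around the circle cross.
\item Going around a vertex $a$ from the edge $av$, the clear edges at $a$ occur in the order in which their other ends occur around the circle from $a$, in one of the two directions.
\item If $ac$ is clear, then the triangle $vac$ separates the vertices of one open arc between $a$ and $c$ from those of the other.
\end{enumerate}
\end{observation}

The next lemma is where local rectilinearity enters.

\begin{lemma}\label{lm:four}
Let $a,b,c,d$ be distinct vertices other than $v$.
\begin{enumerate}
\item The spans of two triples contained in $\{a,b,c,d\}$ do not cover the circle.
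\item Suppose that $a,b,c,d$ occur in this order around the circle, in either direction, and that $b$ or $c$ is behind $ad$. Record by four bits whether
\[
b\text{ is behind }ac,\quad b\text{ is behind }ad,\quad c\text{ is behind }ad,\quad c\text{ is behind }bd.
\]
Then the resulting word is one of $1100$, $1110$, $1111$, $0111$, $0011$. In particular, $b$ is behind $ac$ or $c$ is behind $bd$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:known}(1), we may assume that the $K_5$ on $v,a,b,c,d$ is rectilinear. Every span is then an angle at $v$ smaller than $\pi$, which proves (1).

In (2), all four points lie in the span with ends $a$ and $d$. A projective transformation therefore turns the edges at $v$ into downward vertical rays, with $a,b,c,d$ ordered by $x$-coordinate. For three of the points, the middle one is behind the edge joining the other two exactly when their second divided difference is negative. The second divided differences of $abc$, $abd$, $acd$, $bcd$ form a monotone sequence, since consecutive terms differ by positive multiples of the third divided difference. Hence the word changes value at most once. One of its two middle bits is $1$, and this leaves the five words listed.
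\end{proof}

\begin{lemma}\label{lm:inside}
Let $J$ be a crossing $K_4$ in $D-v$, with diagonals $ac$ and $bd$. If $v$ is in the quadrant incident with $ad$, then $b$ is behind $ac$, $c$ is behind $bd$, and $b$ is not behind $ad$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:known}(3), the edges $vb$ and $vc$ stay inside $J$, so they do not cross $ad$. Inside $J$, the diagonal $ac$ separates $v$ from $b$, and the diagonal $bd$ separates $v$ from $c$.
\end{proof}

We end with some notation for a dyadic argument. Suppose that a set of at most $n$ vertices is numbered $0,1,2,\dots$. A \emph{$t$-block} is an interval of the form $[s2^t,(s+1)2^t)$, with $s$ an integer. The \emph{level} of an edge is the least $t$ for which its ends lie in a common $t$-block. The ends then lie in different halves of that block, and $1\le t\le\lceil\log_2n\rceil$.

\section{Pseudolinear parts and natural drawings}\label{sec:parts}

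In this section we prove the partition theorem. There are two steps. We first cut the rotation at the root into three intervals, in each of which an edge can be blocked only by a vertex between its ends. We then colour each interval so as to destroy the one remaining obstruction to f-convexity.

Let $D$ be a convex drawing with root $v$. Cut the circle anywhere to obtain a linear order on the other vertices. A triple $a<b<c$ is \emph{left-twisted} if $a$ is behind $bc$, and \emph{right-twisted} if $c$ is behind $ab$. An interval of the order is \emph{untwisted} if it contains no triple of either kind.

The following lemma is close in spirit to the nesting of ``bad edges'' found by Bergold et al.\ \cite{hamiltonian}.

\begin{lemma}\label{lm:three}
After deleting $v$ and at most two other vertices, the remaining vertices form at most three untwisted intervals.
\end{lemma}

\begin{proof}
Suppose that $a<b<c<a'<b'<c'$ and that both $a,b,c$ and $a',b',c'$ are right-twisted. The vertices $b,c,c',a$ occur in this cyclic order, and $c$ is behind $ba$. By Lemma~\ref{lm:four}(2), either $c$ is behind $bc'$ or $c'$ is behind $ca$. In both cases we have a triple, consisting of $c$, $c'$, and one of $a,b$, whose span contains the arc from $c$ forward to $c'$.

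The same argument applies to $b',c',c,a'$. It gives a triple, consisting of $c$, $c'$, and one of $a',b'$, whose span contains the arc from $c'$ forward to $c$. The two triples involve only four vertices and their spans cover the circle. This contradicts Lemma~\ref{lm:four}(1).

Thus the intervals $[a,c]$ of the right-twisted triples pairwise intersect, and so they have a common vertex. By symmetry, the same holds for the left-twisted triples. Delete these two vertices.
\end{proof}

Now fix an untwisted interval $I$. Until the end of the proof of Lemma~\ref{lm:sag}, we work in the convex drawing $D[I+v]$, and the word ``clear'' refers to this drawing.

\begin{definition}
A \emph{sag} is a quadruple $i<j<k<l$ in $I$ such that $ik$ crosses $jl$, and $v$ lies in the quadrant of this crossing $K_4$ that is incident with $il$.
\end{definition}

\begin{lemma}\label{lm:nosag}
If $U\subseteq I$ contains no sag, then $D[U]$ is f-convex.
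\end{lemma}

\begin{proof}
Let $\Gamma$ be the face of $D[U]$ that contains $v$. Suppose that a side $\Delta$ of a triangle $T$ avoids $\Gamma$ and is not convex in $D[U]$. By Lemma~\ref{lm:known}(2), $\Delta$ contains a vertex $w\in U$ for which $J=T+w$ is a crossing $K_4$. The other side of $T$ lies inside $J$, so $v$ is inside $J$.

Label $J$ as in Lemma~\ref{lm:inside}. Then $b$ is behind $ac$ and $c$ is behind $bd$. Since $I$ is untwisted, $b$ is between $a$ and $c$, and $c$ is between $b$ and $d$. Hence $J$ is a sag.
\end{proof}

The key point is that the outer edge of a sag shields an inner vertex from the rest of $I$.

\begin{lemma}\label{lm:sag}
If $i<j<k<l$ is a sag, then $il$ is clear, and every clear edge at $j$ has its other end in $[i,l]$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the convex side of $ijl$. It contains the quadrant incident with $il$, so $v\in\Delta$. By Lemma~\ref{lm:inside}, $j$ is not behind $il$.

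Suppose that $y$ is behind $il$. Then $i<y<l$ and $y\ne j$. If $y<j$, then the word of $i,y,j,l$ in Lemma~\ref{lm:four}(2) must be $1100$, so $y$ is behind $ij$. It is not behind $jl$, because $I$ is untwisted. If $y>j$, then the word of $i,j,y,l$ must be $0011$, so $y$ is behind $jl$, and it is not behind $ij$. In either case $vy$ crosses the triangle $ijl$ exactly twice. Thus $y\in\Delta$ but $vy\not\subseteq\Delta$, a contradiction. Therefore $il$ is clear.

Now let $x\in I\setminus[i,l]$. As $I$ is untwisted, $vx$ does not cross $ijl$, so $x\in\Delta$. Hence $jx\subseteq\Delta$, and $jx$ does not cross $il$. By Observation~\ref{obs:disc}(1), $jx$ is not clear.
\end{proof}

We are ready for the main result of this section.

\begin{theorem}[Partition Theorem]\label{th:partition}
The vertex set of every convex drawing of $K_n$ can be partitioned into at most $6\lceil\log_2n\rceil+1$ sets, each of which induces a pseudolinear drawing.
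\end{theorem}

\begin{proof}
The at most three vertices deleted in Lemma~\ref{lm:three} form one set. It suffices to split each untwisted interval $I$ with $|I|\ge2$ into at most $2\lceil\log_2n\rceil$ sets that contain no sag.

Number the vertices of $I$ in order, starting from $0$. Consecutive vertices are joined by edges that are clear in $D[I+v]$, so every vertex is incident with such an edge. Give $x$ the colour $(t,\varepsilon)$, where $t$ is the largest level of a clear edge at $x$, and $\varepsilon$ records which half of its $t$-block contains $x$.

Suppose that all vertices of a sag $i<j<k<l$ have colour $(t,\varepsilon)$. By Lemma~\ref{lm:sag}, $il$ is clear, so its level is at most $t$. Thus $i$ and $l$ are in the same $t$-block. Having the same colour, they are in the same half $H$ of it, and so $[i,l]\subseteq H$. But $j$ is incident with a clear edge of level $t$, whose other end is not in $H$. This contradicts Lemma~\ref{lm:sag}.

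By Lemma~\ref{lm:nosag}, every colour class induces an f-convex drawing, and f-convex drawings are pseudolinear \cite{ahpsv,levi}.
\end{proof}

Let $b(k)$ be the least $n$ for which every pseudolinear drawing of $K_n$ contains a natural $K_k$. The vertices of a pseudolinear drawing, together with its pseudolines, form a pseudo-configuration of points. Holmsen, Mojarrad, Pach, and Tardos \cite{hmpt} proved that every pseudo-configuration of $2^{k+O(\sqrt{k\log k})}$ points has $k$ points in convex position. Any four of these $k$ points induce a crossing $K_4$, and a convex drawing with this property is natural \cite[Lemma 3.1]{amrs}. Hence $b(k)\le2^{k+O(\sqrt{k\log k})}$.

\begin{theorem}\label{th:es}
There is a constant $C$ such that $N(k)\le Ck\,b(k)$ for all $k\ge3$. Consequently,
\[
2^{k-2}+1\le N(k)\le2^{k+O(\sqrt{k\log k})}.
\]
\end{theorem}

\begin{proof}
Let $n=Ck\,b(k)$, with $C$ a positive integer. Since $\log_2b(k)=O(k)$, we may choose $C$ so that $6\lceil\log_2n\rceil+1\le Ck$ for every $k\ge 3$. One of the parts in Theorem~\ref{th:partition} then has at least $b(k)$ vertices. The lower bound holds already for rectilinear drawings \cite{es}.
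\end{proof}

\section{Convex drawings with no large h-convex part}\label{sec:example}

In this section we show that the logarithm in Theorem~\ref{th:partition} cannot be replaced by a constant, or indeed by anything of smaller order than $\log n/\log\log n$.

Place $n$ vertices on a circle and divide them into \emph{classes}. We require that no two classes \emph{interleave}: there are no $a,b,c,d$ in this cyclic order with $a,c$ in one class and $b,d$ in another. Draw each edge within a class as a chord of the outer disc, and every other edge as a chord of the inner disc. Two edges cross exactly when they are in the same disc and their ends alternate. Call the result a \emph{class drawing}.

\begin{lemma}\label{lm:class}
Every class drawing is convex.
\end{lemma}

\begin{proof}
There are two non-rectilinear drawings of $K_5$ (see \cite{amrs}). One has five crossings and is not natural. The other has three crossings, one of which is between two edges that cross nothing else.

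Take any five vertices. Only the five diagonals of the pentagon they span can have crossings, and the relation of having alternating ends makes these diagonals into a 5-cycle. If all five are in one disc, the $K_5$ is natural. If exactly four are in one disc, there are three crossings and every crossing involves an edge that is crossed twice. If the diagonals split three to two and the two do not alternate, there is a single crossing. In all these cases the $K_5$ is rectilinear.

It remains to exclude the case that one disc contains just two diagonals and their ends alternate. If this is the outer disc, then their four ends are in one class. These four vertices span a third diagonal, which would also be outside. If it is the inner disc, then one of the three outer diagonals alternates with the other two. This puts all five vertices in one class, so no diagonal is inside. The lemma now follows from Lemma~\ref{lm:known}(1).
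\end{proof}

\begin{lemma}\label{lm:notH}
In a class drawing, let $a,p,q,b,p',q'$ occur in this cyclic order. Suppose that $a$ and $b$ are in one class, which contains none of the other four vertices. Then no subdrawing containing these six vertices is h-convex.
\end{lemma}

\begin{proof}
The edge $aq$ crosses $pb$, so the side of $abq$ containing $p$ is not convex. Likewise, the side of $abq'$ containing $p'$ is not convex. Each of these two triangles crosses the circle at $a$ and $b$ only, and so separates the two open arcs between $a$ and $b$, apart from its own third vertex.

It follows that the convex side $\Delta$ of $abq$ contains $q'$, and hence the triangle $abq'$. The side of $abq'$ contained in $\Delta$ does not contain $q$. It therefore contains $p'$, and it is not convex.
\end{proof}

\begin{theorem}\label{th:example}
Let $m\ge2$ and $n=m^{m+2}$. There is a convex drawing of $K_n$ in which every h-convex subdrawing has at most $4n/m+1$ vertices. This bound is $O(n\log\log n/\log n)$.
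\end{theorem}

\begin{proof}
We define \emph{nodes}, which are sequences of vertices, recursively. A node of height $0$ is empty. A node $X$ of height $t\ge1$ is a concatenation
\[
R_1X_1R_2X_2\cdots R_mX_m,
\]
where the \emph{children} $X_i$ are nodes of height $t-1$ and each \emph{run} $R_i$ consists of $m^t$ new vertices. The \emph{class} of $X$ is $R_1\cup\dots\cup R_m$. A node of height $t$ has $tm^{t+1}$ vertices.

Place a node of height $m$ around the circle. No two classes interleave, so by Lemma~\ref{lm:class} the class drawing $D$ is convex.

Give a node of height $t$ the \emph{weight} $m^{t+1}$. A node has the same weight as all its children together, and each of its runs has as many vertices as the weight of one child. Thus any family of nodes, none a descendant of another, has total weight at most $m^{m+1}=n/m$.

Let $D[U]$ be h-convex, with $|U|\ge3$. The nodes that contain all but at most one vertex of $U$ form a chain; let $X_0$ be the lowest of them. The class of $X_0$ has at most $n/m$ vertices, and the classes of its proper ancestors contain at most one vertex of $U$ in total.

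Let $X$ be any other node, and suppose that $U$ meets $r\ge3$ of its runs. Let $a$ and $b$ be the first and last vertices of $U$ in its class. At least two vertices of $U$ lie outside $X$. By Lemma~\ref{lm:notH}, the children of $X$ between $a$ and $b$ contain at most one vertex of $U$ altogether. There are at least $r-1$ such children, so at least $r-2$ children of $X$ are disjoint from $U$. Charge $r-2$ of the runs that meet $U$ to these children, one to each.

A charged node is disjoint from $U$, while its parent is not. So no charged node is a descendant of another, and the charged runs have at most $n/m$ vertices in total. In each class under consideration, at most two runs meeting $U$ are uncharged. These account for at most $2n/m$ vertices. Altogether, $|U|\le4n/m+1$. Finally, $n=m^{m+2}$ gives $m=\Theta(\log n/\log\log n)$.
\end{proof}

\section{Empty triangles and empty quadrilaterals}\label{sec:empty}

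In this section we extend the two bounds of B\'ar\'any and F\"uredi to convex drawings. A \emph{4-hole} is a crossing $K_4$ with no vertex inside it.

The argument in \cite{bf} assigns to a pair of points the nearest point above and the nearest point below, within the vertical strip that the pair determines. We use the edges at a root in place of vertical lines. Two new difficulties arise. A clear edge has nothing behind it, so both its triangles have to be found in another way. Also, the failure of h-convexity allows two different edges to select the same triangle.

Throughout, $D$ is a convex drawing of $K_n$ with $n\ge4$, $v$ is its root, and ``clear'' refers to the whole of $D$. We start with a shrinking argument of the kind used in \cite{levi,holes}.

\begin{lemma}\label{lm:shrink}
Suppose that $xy$ crosses $ac$, and let $\Delta$ be the convex side of $acx$. Let $b$ be a vertex in $\Delta$ other than $a$ and $c$. Then:
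\begin{enumerate}
\item $by$ crosses $ac$, and the side $\Delta_b$ of $abc$ contained in $\Delta$ is convex; and
\item there is a vertex $b'\ne a,c$ in $\Delta_b$ such that $\Delta_{b'}$ has no vertex in its interior.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is trivial if $b=x$. Otherwise, $ab$ and $bc$ lie in $\Delta$, by convexity. By Lemma~\ref{lm:known}(3), $by$ stays inside the $K_4$ on $a,x,c,y$, where $ac$ separates $b$ from $y$. So $by$ crosses $ac$. The side $\Delta_b$ misses $y$, so it is the convex side of $abc$.

For (2), if $\Delta_b$ has an interior vertex, then replace $b$ by that vertex. This shrinks $\Delta_b$ and reduces the number of its interior vertices. Repeat as long as possible.
\end{proof}

We treat the blocked edges first. Let $y$ be behind $ac$. Then $vac$ has exactly one convex side, namely the side missing $y$; we denote it by $\Delta(ac)$.

\begin{definition}
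Let $ac$ be blocked.
\begin{enumerate}
\item A \emph{far triangle} of $ac$ is a triangle $acy$, with $y$ behind $ac$, whose convex side has no interior vertex.
\item A \emph{near triangle} of $ac$ is a triangle $abc$, with $b\in\Delta(ac)$, whose side contained in $\Delta(ac)$ has no interior vertex. We allow $b=v$.
\end{enumerate}
\end{definition}

Applying Lemma~\ref{lm:shrink} at each end of an edge $vy$ that crosses $ac$, we see that every blocked edge has a far triangle and a near triangle. A far triangle forms a crossing $K_4$ with $v$, and the crossing identifies $ac$. So different edges have different far triangles. A near triangle either contains $v$ or forms a non-crossing $K_4$ with $v$. So no triangle is both near and far.

A triangle can be near for more than one edge. The next lemma shows that every such coincidence produces enough extra triangles to pay for itself.

\begin{lemma}\label{lm:share}
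A triangle is near for at most two edges. If it is near for two edges, then each of them has at least two near triangles.
\end{lemma}

\begin{proof}
A triangle containing $v$ is near for at most one edge. So suppose that $abc$ avoids $v$ and is near for both $ac$ and $ab$. The $K_4$ on $v,a,b,c$ has no crossing; we name its faces by their boundaries. Since $b\in\Delta(ac)$, the side $\Delta(ac)$ is the complement of the face $vac$. Similarly, $\Delta(ab)$ is the complement of the face $vab$.

Let $y$ be behind $ab$. Then $y$ is in the face $vab$, so $v$ and $y$ are both in $\Delta(ac)$, and $vy$ does not cross $ac$. The edge $vy$ reaches the face $vab$ from the face $abc$. It can only have entered the face $abc$ across $bc$. Hence $y$ is behind $bc$. As $y$ is not in the face $vbc$, the side $\Delta(bc)$ is the closure of that face. It does not contain $a$, so $abc$ is not near for $bc$. This proves the first assertion.

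Next consider the edge $cy$. It lies in $\Delta(ac)$, so it does not cross $va$. It does not cross $vb$, because the $K_4$ on $v,b,c,y$ already has the crossing of $vy$ with $bc$. Since $y$ is in the face $vab$, it follows that $cy$ crosses $ab$. Thus $a,b,c,y$ induce a crossing $K_4$.

By Lemma~\ref{lm:shrink}(1), the side of $acy$ contained in $\Delta(ac)$ is convex. It therefore misses $b$. By Lemma~\ref{lm:shrink}(2), it contains a near triangle of $ac$, and this triangle is not $abc$. The argument for $ab$ is symmetric.
\end{proof}

We turn to the clear edges. Cut the circle anywhere, and number the vertices other than $v$ in order, starting from $0$. A clear edge $ac$ is \emph{deep} if there are vertices $p,q$ with $a<p<q<c$ such that $aq$ and $pc$ are clear.

\begin{lemma}\label{lm:shallow}
At most $(n-1)\lceil\log_2n\rceil$ clear edges are not deep.
\end{lemma}

\begin{proof}
For each vertex and each $t$, mark the shortest clear edge of level $t$ at that vertex, if there is one. Here the length of $xy$ is $|x-y|$. Let $ac$, with $a<c$, be an unmarked clear edge of level $t$. Then there are shorter clear edges $aq$ and $pc$ of level $t$. Within their $t$-block, $p$ is in the left half and $q$ is in the right half. So $a<p<q<c$, and $ac$ is deep.
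\end{proof}

For a deep edge $ac$, with $a<c$, let $a'$ be the least vertex after $a$ for which $a'c$ is clear. Let $c'$ be the greatest vertex before $c$ for which $ac'$ is clear. Then $a<a'<c'<c$. By Observation~\ref{obs:disc}(1), $ac'$ crosses $a'c$; let $J(ac)$ be the resulting crossing $K_4$. Its diagonals are clear, so Lemma~\ref{lm:inside} shows that $v$ is not inside it.

\begin{lemma}\label{lm:deep}
If $ac$ is deep, then $aa'$ and $c'c$ are clear.
\end{lemma}

\begin{proof}
By symmetry, it is enough to consider $c'c$. Let $Y$ be the set of vertices behind $c'c$, and suppose that $Y\ne\varnothing$. Let $\Delta$ be the convex side of $ac'c$. It lies inside $J(ac)$, so $v\notin\Delta$.

\begin{claim}\label{cl:Y}
Every vertex of $Y$ is in the interior of $\Delta$. An edge $vz$ meets the interior of $\Delta$ only if $z\in Y$.
\end{claim}

The vertices $c,a,a',c'$ occur in this cyclic order. If $a$ were behind $cc'$, then Lemma~\ref{lm:four}(2) would show that $ca'$ or $ac'$ is blocked. So $a\notin Y$. Since $ac$ and $ac'$ are clear, an edge at $v$ can enter $\Delta$ only across $c'c$, and it cannot leave again. The claim follows.

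\begin{claim}\label{cl:clear}
There is a $y\in Y$ for which $ay$ is clear.
\end{claim}

Choose $y\in Y$ with as few vertices behind $ay$ as possible, and suppose that $z$ is behind $ay$. By convexity $ay\subseteq\Delta$, so $z\in Y$ by Claim~\ref{cl:Y}.

Let $w$ be any vertex behind $az$. Then $w\ne y$, since a $K_4$ has at most one crossing. By Lemma~\ref{lm:four}(1), the span of $a,w,z$ is contained in the span of $a,z,y$, as otherwise the two would cover the circle. So $a,w,z,y$ occur in this order. The first and third bits of their word are $1$, so by Lemma~\ref{lm:four}(2) the second bit is also $1$. That is, $w$ is behind $ay$.

The vertex $z$ is behind $ay$ but not behind $az$. Hence $az$ has fewer vertices behind it than $ay$ has, contrary to the choice of $y$. This proves the claim.

\medskip
The clear edge $ay$ leaves $a$ into the interior of $\Delta$, and by Claim~\ref{cl:Y} the edge $av$ does not. By Observation~\ref{obs:disc}(2), $c'<y<c$. This contradicts the choice of $c'$.
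\end{proof}

We can now do the counting.

\begin{theorem}\label{th:empty}
Let $n\ge4$ and let
\[
M=\binom{n-1}2-(n-1)\lceil\log_2n\rceil .
\]
Every convex drawing of $K_n$ has at least $2M=n^2-O(n\log n)$ empty triangles and at least $M$ 4-holes.
\end{theorem}

\begin{proof}
Let $\beta$ and $\delta$ be the numbers of blocked and deep edges. By Lemma~\ref{lm:shallow}, $\beta+\delta\ge M$.

\medskip\noindent{\bf (I) Empty triangles.}
There are at least $\beta$ far triangles. Let each near triangle share one unit equally among the edges for which it is near. By Lemma~\ref{lm:share}, every blocked edge receives at least one unit. So there are also at least $\beta$ near triangles.

Let $ac$ be deep. By Lemma~\ref{lm:deep}, all the edges of the triangles $aa'c$ and $ac'c$ are clear. No edge at $v$ crosses either triangle, so in each case the side missing $v$ has no interior vertex. The least and greatest vertices of these triangles are $a$ and $c$, so we obtain $2\delta$ different empty triangles. None of them is near or far, since near and far triangles have a blocked edge. The total is at least $2\beta+2\delta$.

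\medskip\noindent{\bf (II) 4-holes.}
Let $ac$ be blocked, with far triangle $acy$ and near triangle $abc$. By Lemma~\ref{lm:shrink}(1), $by$ crosses $ac$. The inside of the $K_4$ on $a,b,c,y$ is the union of the convex sides of $abc$ and $acy$, so this $K_4$ is a 4-hole.

The vertex $y$ is behind the diagonal $ac$. The other diagonal $by$ lies inside the $K_4$ on $v,a,y,c$, so it crosses neither $va$ nor $vc$. Thus $ac$ is the only diagonal of the 4-hole that has a vertex of the 4-hole behind it. In particular, different blocked edges give different 4-holes.

Now let $ac$ be deep, and write $J=J(ac)$. An edge at $v$ can enter the inside of $J$ only across $a'c'$, because the other five edges of $J$ are clear. It must then end in the interior of the quadrant incident with $a'c'$. So none of $va$, $va'$, $vc$ enters the inside of $J$.

Apply Lemma~\ref{lm:shrink} to the crossing of $c'a$ with $a'c$. It gives a vertex $b$, in the convex side of $a'c'c$, such that $ab$ crosses $a'c$ and the convex side of $a'bc$ has no interior vertex. The convex side of $aa'c$ has none either, by (I). So $a,a',b,c$ induce a 4-hole, and it lies inside $J$.

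Its diagonal $a'c$ is clear, and neither $a'$ nor $c$ is behind its diagonal $ab$. It is therefore different from all the 4-holes obtained from blocked edges. Moreover, the edge $a'b$ does not cross the triangle $vac$, so $a<b<c$ by Observation~\ref{obs:disc}(3). Thus $a$ and $c$ are the least and greatest vertices of the 4-hole, and different deep edges give different 4-holes. The total is at least $\beta+\delta$.
\end{proof}

\section{Questions and Conjectures}

We finish with what the arguments above leave open.

\begin{enumerate}
\item Theorems~\ref{th:partition} and~\ref{th:example} differ by a factor of $\log\log n$.

\begin{question}
Can every convex drawing of $K_n$ be partitioned into $O(\log n/\log\log n)$ pseudolinear parts?
\end{question}

\item Theorem~\ref{th:es} loses a factor of order $k$ against the pseudolinear number. The drawings of Section~\ref{sec:example} show that our method has to lose an unbounded factor, but they contain very large natural subdrawings.

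\begin{question}
Is $N(k)/b(k)$ bounded?
\end{question}

\item We do not claim that the coefficients in Theorem~\ref{th:empty} are best possible, and the theorem says nothing about larger holes. Every $n$ points in general position span $\Omega(n^{20/11})$ empty convex pentagons \cite{pentagons}, and every large convex drawing has a natural $K_6$ with no vertex inside \cite{holes}.

\begin{question}
Is the minimum number of empty triangles asymptotically the same for convex drawings and for pseudolinear drawings? Is the same true for empty pentagons?
\end{question}

\item Two problems at other levels of the hierarchy are not settled here. One is Conjecture 6.1 of \cite{amrs}, that an h-convex drawing is f-convex as soon as all its $K_8$'s are. The other is Harborth's conjecture \cite{harborth} that every good drawing of $K_n$ has at least $2n-4$ empty triangles. Lemma~\ref{lm:shrink} fails without convexity, so the second of these will need a different approach.
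\end{enumerate}

\end{document}
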